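\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Worst-Case Estimation from Randomly Collected Data:\\ A Determinant Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Valiant and Valiant studied mean estimation when the data values are arbitrary bounded numbers and only the choice of observed and target indices is random. Their main theorem says that, from samples of this random choice, one can efficiently find a semilinear estimator whose worst-case expected squared error is at most $\pi/2$ times the optimum, plus $\eps$. We give a short, self-contained proof. The algorithm keeps one positive definite matrix and changes it by rank-one updates, and the analysis compares a lower and an upper bound on its determinant. No semidefinite program is solved, and neither a minimax theorem nor a net of matrices is needed. For a population of size $n$ and failure probability $\delta$, the algorithm uses $O(n(n+\log(1/\delta))\,\eps^{-3}\log(2/\eps))$ samples.
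\end{abstract}

\section{Modeling Random Data Collection}

A surveyor may understand well how respondents are recruited and still know nothing about what they will say. Chen, Valiant and Valiant~\cite{CVV} model this as follows. A population $\{1,\ldots,n\}$ carries unknown values $x\in[-1,1]^n$. A pair $s=(A,B)$ of subsets, with $B\neq\emptyset$, is drawn from a distribution $P$. An estimator sees $s$ and the values on the \emph{sample set} $A$, and must estimate the mean of the values on the \emph{target set} $B$. Its squared error is averaged over $s$ and then maximized over $x$. Importance sampling, snowball sampling and selective prediction all fit this description.

If the second moments of $x$ were known, least squares would give the best linear weights. The difficulty is that weights tuned to one guess about these moments can fail on other data.

\begin{example}[One Observation]\label{ex}
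Let $n=2$, with $A=\{1\}$ and $B=\{2\}$ always. Guessing that $x_1,x_2$ have unit variance and correlation $\rho$ leads to the estimate $\rho x_1$. Its error is $1-\rho^2$ under the guess, but $(1+|\rho|)^2$ in the worst case. Averaging the estimates for $\rho$ and $-\rho$ gives the optimal worst-case error, which is $1$.
\end{example}

Our algorithm also averages least-squares estimators over several guesses. Its only task is to choose the guesses.

\subsection{Summary of Results}

For $s=(A,B)$, let $b(s)\in\R^n$ equal $1/|B|$ on $B$ and $0$ elsewhere, so that the target mean is $\ip{b(s)}{x}$.

\begin{definition}[\cite{CVV}]
A \emph{semilinear estimator} $a$ assigns to each pair $s=(A,B)$ a vector $a(s)\in\R^n$ supported on $A$, and reports $\ip{a(s)}{x}$. Write
\[
\err(a,x)=\E_{s\sim P}\ip{a(s)-b(s)}{x}^2,
\qquad
\OPT=\inf_{a}\;\max_{x\in[-1,1]^n}\err(a,x),
\]
where the infimum is over all semilinear estimators.
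\end{definition}

The following is Theorem~1 of~\cite{CVV}, with explicit bounds.

\begin{theorem}\label{thm}
Let $0<\eps\le1$ and $0<\delta<1$. Algorithm~\ref{alg} draws
\[
T=O\!\left(\frac{n\,(n+\log(1/\delta))\log(2/\eps)}{\eps^3}\right)
\]
independent samples from $P$. These determine a semilinear estimator $\bar a$, whose weights on any given pair $(A,B)$ the algorithm computes in $O(n^3T)$ arithmetic operations. With probability at least $1-\delta$ over the samples,
\[
\err(\bar a,x)\le\frac{\pi}{2}\,\OPT+\eps
\qquad\text{for all }x\in[-1,1]^n .
\]
With rounded weights, the same guarantee holds and the bit complexity is polynomial in $n$, $1/\eps$ and $\log(1/\delta)$.
\end{theorem}

The proof has three steps. A Gaussian calculation shows that least squares does well under its own guess (Proposition~\ref{prop:gauss}). A determinant calculation shows that, on the pairs actually drawn, no $x$ is much worse than the algorithm's guesses (Proposition~\ref{prop:det}). A Chernoff bound then passes from the drawn pairs to $P$.

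\subsection{Related Work}

The proof in~\cite{CVV} relaxes the maximum over $x$ to a semidefinite program and bounds the loss by Nesterov's arcsine argument~\cite{Nesterov}. It then applies the minimax theorem and solves a concave program involving matrix inverses. To work from samples, it adds an eigenvalue constraint, a derivative estimate and a net of matrices, obtaining a bound of $\mathrm{poly}(n)/\eps^5$ samples. We keep the least-squares weights of~\cite{CVV}, but use none of that paper's lemmas.

The closest later work is by Brown-Cohen~\cite{BC}, who runs online gradient descent on the weights and solves a semidefinite program in every iteration. That algorithm takes $P$ as an explicit list of pairs, and its treatment of sampling refers back to~\cite{CVV}. Here the iteration updates the guess instead of the weights, and a single loop handles both optimization and sampling.

Several ingredients are borrowed. The proof of Proposition~\ref{prop:gauss} is Rietz's argument for the positive semidefinite Grothendieck inequality~\cite{Rietz}; see also~\cite{AN}. Averaging best responses to an online learner is the method of Freund and Schapire~\cite{FS}, and the final step is a standard online-to-batch conversion~\cite{CCG,Zhang}. The log-determinant has been used for online learning of matrices by Davis et al.~\cite{Davis}, Christiano~\cite{Christiano}, and Moridomi, Hatano and Takimoto~\cite{MHT}. Tracking a barrier through rank-one updates is in the spirit of Batson, Spielman and Srivastava~\cite{BSS}. Certifying a bound on the cube by a dominating diagonal matrix is Pietsch factorization, which Tropp~\cite{Tropp} computes by convex optimization. Our contribution is the particular update rule below, which needs no optimization subroutine beyond least squares, and the resulting proof of Theorem~\ref{thm}.

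\subsection{Discussion and Open Directions}

The regression theorem of~\cite{CVV} uses the mean estimator as a black box, so ours can be substituted there. We do not reprove that paper's separate results on hardness of evaluation, or on removing the additive $\eps$ when $P$ is listed explicitly. One factor of $n$ in our sample bound comes from a union bound over sign vectors, and it would be interesting to remove it. The comparison with nonlinear estimators, raised in~\cite{CVV}, is not addressed here.

\section{The Algorithm and the Determinant}

Call a symmetric $n\times n$ matrix $V$ a \emph{guess} if it is positive definite and all $V_{jj}\le1$. Every entry of a guess lies in $[-1,1]$, so $u^\top Vu\le\|u\|_1^2$ for all $u$.

\subsection{Performance Under a Fixed Guess}

\begin{definition}
For a guess $V$ and a pair $s=(A,B)$, let $a_V(s)$ minimize $(a-b(s))^\top V(a-b(s))$ over vectors $a$ supported on $A$, and let $q_V(s)$ be the minimum value. Explicitly, $a_V(s)$ equals $(V_{A,A})^{-1}(Vb(s))_A$ on $A$, and is zero elsewhere.
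\end{definition}

\begin{proposition}\label{prop:gauss}
For every guess $V$, we have $0\le q_V(s)\le1$ for all $s$, and $\E_{s\sim P}q_V(s)\le\frac{\pi}{2}\OPT$.
\end{proposition}

The proof is in Appendix~\ref{app:gauss}. This is the only place where $\pi/2$ and $\OPT$ enter.

\subsection{Choosing the Guesses}

Fix the parameters
\[
\gamma=\frac{\eps}{14},\qquad
\Lambda=n+\ln\frac1\delta,\qquad
\eta=\frac{1}{\lceil\Lambda/\gamma^2\rceil},\qquad
T=\left\lceil\frac{n\ln(1/\gamma)}{\gamma\eta}\right\rceil .
\]
The error analysis uses only that
\begin{equation}\label{eq:par}
\eta\le\gamma\le\tfrac1{14},\qquad
\eta\Lambda\le\gamma^2,\qquad
n\le n\ln(1/\gamma)\le\gamma\eta T .
\end{equation}

\begin{algorithm}[H]
\caption{A near-optimal semilinear estimator by rank-one updates}\label{alg}
{\bf Input:} Sample access to $P$, and a query pair $s$.

\smallskip
Set $Q=I$. For $t=1,\ldots,T$:
\begin{enumerate}
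\item \emph{Raise.} While $(Q^{-1})_{jj}>1$ for some $j$, add $\eta$ to $Q_{jj}$ for one such $j$.
\item \emph{Lower.} Set $V_t=Q^{-1}$. Draw $s_t\sim P$, put $r_t=a_{V_t}(s_t)-b(s_t)$, and subtract $\eta\,r_tr_t^\top$ from $Q$.
\end{enumerate}
{\bf Output:} $\bar a(s)=\frac1T\sum_{t=1}^T a_{V_t}(s)$.
\end{algorithm}

The matrix $Q$ is a diagonal matrix minus $\eta\sum_t r_tr_t^\top$. As long as $Q$ is positive definite, the diagonal part therefore bounds the accumulated error for every $x$ at once. It remains to count the raises. Write $q_t=q_{V_t}(s_t)=r_t^\top V_tr_t$. A raise multiplies $\det Q$ by more than $1+\eta$, and the $t$th lowering multiplies it by $1-\eta q_t$. On the other hand, $\det Q$ is at most polynomial in the number of raises. So there cannot be many more than $\sum_t q_t$ raises. Appendix~\ref{app:det} turns this into the following deterministic statement.

\begin{proposition}\label{prop:det}
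For every sequence $s_1,\ldots,s_T$, the matrix $Q$ stays positive definite, so each $V_t$ is a guess, and there are at most $2T$ raises in total. Moreover, every $x\in[-1,1]^n$ satisfies
\[
\max_t\,\ip{r_t}{x}^2\le3\eta T
\qquad\text{and}\qquad
\sum_{t=1}^T\ip{r_t}{x}^2\le\sum_{t=1}^Tq_t+7\gamma T .
\]
\end{proposition}

Since $V_t$ is fixed before $s_t$ is drawn, $\ip{r_t}{x}^2$ is an unbiased estimate of $\err(a_{V_t},x)$. Appendix~\ref{app:thm} combines this observation with the two propositions to prove Theorem~\ref{thm}. Appendix~\ref{app:bits} treats rounding.

\appendix

\section{Proof of Proposition~\ref{prop:gauss}}\label{app:gauss}

The choice $a=0$ gives $0\le q_V(s)\le\|b(s)\|_1^2=1$.

Let $g\sim N(0,V)$, and define $z\in[-1,1]^n$ by $z_j=\sqrt{V_{jj}}\,\mathrm{sign}(g_j)$. Since $\E[g_k\mid g_j]=g_jV_{jk}/V_{jj}$ and $\E|g_j|=\sqrt{2V_{jj}/\pi}$, we have $\E[z_jg_k]=\sqrt{2/\pi}\,V_{jk}$. For any $r\in\R^n$, Cauchy--Schwarz now gives
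\[
\tfrac2\pi\,(r^\top Vr)^2=\big(\E[\ip rz\ip rg]\big)^2\le\E[\ip rz^2]\cdot r^\top Vr,
\]
and so $r^\top Vr\le\frac\pi2\E\ip rz^2$. Apply this to $r=a(s)-b(s)$, for any semilinear estimator $a$. Since $q_V(s)\le r^\top Vr$, averaging over $s$ yields
\[
\E_s q_V(s)\le\frac\pi2\E_z\err(a,z)\le\frac\pi2\max_{x\in[-1,1]^n}\err(a,x).
\]
Take the infimum over $a$.\qed

\section{Proof of Proposition~\ref{prop:det}}\label{app:det}

Raising preserves positive definiteness. If $Q$ is positive definite just before the $t$th lowering, then $V_t=Q^{-1}$ is a guess, so $q_t\in[0,1]$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\ip{r_t}{x}^2\le(r_t^\top Q^{-1}r_t)(x^\top Qx)\le x^\top Qx
\qquad\text{for all }x\in\R^n .
\end{equation}
Thus $Q-\eta r_tr_t^\top\succeq(1-\eta)Q$, and $Q$ is always positive definite.

Consider any moment of the run. Let $N_j$ count the raises so far at coordinate $j$, and let $N=\sum_jN_j$. Sums and products over $t$ refer to the lowerings so far. Then
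\[
0\prec Q=D-\eta\sum_tr_tr_t^\top,\qquad\text{where }D=\mathrm{diag}(1+\eta N_j).
\]
The identity $\det(Q+c\,uu^\top)=(1+c\,u^\top Q^{-1}u)\det Q$, applied to each update, gives the first inequality in
\begin{equation}\label{eq:det}
(1+\eta)^N\prod_t(1-\eta q_t)\;\le\;\det Q\;\le\;\det D\;\le\;\gamma^{-n}e^{\gamma\eta N}.
\end{equation}
The second holds because $0\prec Q\preceq D$, and the third because $\gamma(1+\eta N_j)\le1+\gamma\eta N_j\le e^{\gamma\eta N_j}$.

Take logarithms in~\eqref{eq:det}, use $\ln(1+u)\ge u-u^2$ for $|u|\le\frac12$, and divide by $\eta$:
\[
(1-\eta-\gamma)N\le\sum_tq_t+\eta T+\frac{n\ln(1/\gamma)}{\eta}.
\]
By~\eqref{eq:par}, this implies $(1-2\gamma)N\le\sum_tq_t+2\gamma T$. Since $\sum_t q_t\le T$, we get $N\le2T$, so the algorithm terminates. Substituting $N\le 2T$ back gives $N\le\sum_tq_t+6\gamma T$.

Finally, for $x\in[-1,1]^n$,
\begin{equation}\label{eq:trace}
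x^\top Qx+\eta\sum_t\ip{r_t}{x}^2=x^\top Dx\le n+\eta N\le\eta(\gamma T+N).
\end{equation}
With $N\le2T$, this shows $x^\top Qx\le3\eta T$ at all times, and the first claimed bound follows from~\eqref{eq:cs}. The second follows by applying~\eqref{eq:trace} at the end of the run, with $x^\top Qx\ge0$ and $N\le\sum_tq_t+6\gamma T$.\qed

\section{Proof of Theorem~\ref{thm}}\label{app:thm}

There are at most $3T$ updates to $Q$, and $T$ least-squares problems for the query. Each costs $O(n^3)$ operations, which gives the running time.

Fix $x\in\{-1,1\}^n$, and set
\[
Y_t=\ip{r_t}{x}^2+1-q_t,\qquad \mu_t=\E[Y_t\mid s_1,\ldots,s_{t-1}].
\]
By Proposition~\ref{prop:det} and $1\le\eta T$, we always have $0\le Y_t\le4\eta T$ and $\sum_tY_t\le(1+7\gamma)T$. Since $V_t$ is determined by $s_1,\ldots,s_{t-1}$, Proposition~\ref{prop:gauss} gives
\begin{equation}\label{eq:mu}
\mu_t\ge\err(a_{V_t},x)+1-\tfrac\pi2\OPT .
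\end{equation}

Let $\lambda=\gamma/(4\eta T)$, so that $0\le\lambda Y_t\le\gamma$. For $u\in[0,\gamma]$ we have $e^{-u}\le1-u+u^2\le1-(1-\gamma)u$. Hence
\[
\E[e^{-\lambda Y_t}\mid s_1,\ldots,s_{t-1}]\le1-(1-\gamma)\lambda\mu_t\le e^{-(1-\gamma)\lambda\mu_t}.
\]
By successive conditioning, $\exp\big(\lambda\sum_t((1-\gamma)\mu_t-Y_t)\big)$ has expectation at most $1$. Markov's inequality and~\eqref{eq:par} show that, except with probability $e^{-\Lambda}$,
\[
(1-\gamma)\sum_t\mu_t\le\sum_tY_t+\frac\Lambda\lambda\le(1+7\gamma)T+4\gamma T .
\]
Because $(1+11\gamma)/(1-\gamma)\le1+13\gamma$, this and~\eqref{eq:mu} give
\[
\err(\bar a,x)\le\frac1T\sum_t\err(a_{V_t},x)\le\frac\pi2\OPT+13\gamma,
\]
where the first inequality is convexity of $\err$ in $a$. The probability that this fails for some sign vector is at most $2^ne^{-\Lambda}\le\delta$. Since $\err(\bar a,x)$ is convex in $x$, the bound extends from the sign vectors to all of $[-1,1]^n$. As $13\gamma<\eps$, this proves the theorem, apart from its last sentence.\qed

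\section{Finite Precision}\label{app:bits}

Round each entry of $a_V(s)$ toward zero to a multiple of $\eta/n$. The change $\Delta$ is supported on $A$, where $V(a_V(s)-b(s))$ vanishes. The least-squares objective therefore rises by exactly $\Delta^\top V\Delta\le\|\Delta\|_1^2\le\eta^2$. If the objective now exceeds $1$, use the zero vector instead, whose objective is at most $1$.

Use these weights in place of $a_V$ throughout Algorithm~\ref{alg}, with $q_t=r_t^\top V_tr_t$ as before. Proposition~\ref{prop:gauss} holds for their objective value with an extra $\eta^2$ in the bound on the mean. Appendices~\ref{app:det} and~\ref{app:thm} use nothing else about the weights, so the additive error becomes $13\gamma+\eta^2\le\eps$.

Since $1/\eta$ is an integer, the entries of each $r_t$ are integer multiples of $\eta/n!$, and those of $Q$ are integer multiples of $\eta^3/(n!)^2$. The entries of $Q$ have magnitude at most $3\eta T$, by~\eqref{eq:trace} and positive definiteness. Thus $Q$ always has polynomial bit length. Rational linear systems can be solved exactly in time polynomial in their bit length~\cite{Edmonds}, so every step takes polynomial time.\qed

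\end{document}
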